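\documentclass{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{example}{Example}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\F}{\overline{F}}
\begin{document}

\title{Real zeros of random polynomials with logarithmic and arbitrary tails}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $N_n$ be the number of nonzero real zeros of a polynomial of degree $n$ whose coefficients are independent copies of $X$. We settle the critical case left open by Kabluchko and Zaporozhets, in which the tail of $\log|X|$ varies regularly with index $-1$, by proving a law of large numbers for $N_n$. For tails of order $1/t$ this gives the conjectured asymptotics $K\log\log n$, with an explicit $K$. If moreover the sign and modulus of $X$ are independent, we obtain a central limit theorem. The proofs rest on estimates which determine the order of $N_n$ in probability for every non-degenerate $X$. In particular, the lower bound in Shepp's conjecture holds under any positive moment, while a moment of subpolynomial growth never suffices.

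\medskip\noindent
2020 Mathematics Subject Classification: 26C10, 30C15, 60F05, 60G70

\medskip\noindent
Keywords: random polynomials, real zeros, logarithmic tails, records, concentration function
\end{abstract}

\maketitle

\section{Introduction}

Let $X,X_0,X_1,\ldots$ be iid real random variables which are not a.s.\ constant, and let $P_n(x):=\sum_{k=0}^nX_kx^k$. We study the number $N_n$ of zeros of $P_n$ in $\mathbb R\setminus\{0\}$, counted with multiplicity ($N_n:=0$ if $P_n\equiv0$). Throughout,
\[
\F(t):=\PP(\log|X|>t)\quad\text{and}\quad M_n:=\max_{k\le n}|X_k|,
\]
and $\mathcal R_\alpha$ is the class of functions which vary regularly at infinity with index $\alpha$.

In the classical situations $\E N_n$ is asymptotic to a multiple of $\log n$, see \cite{K}, \cite{IM}, \cite{LS}. Shepp conjectured that $\E N_n\asymp\log n$ for every distribution (cf.\ \cite{IZ}). The upper bound was proved in \cite{S2}. The lower bound fails for extremely heavy tails, as shown in \cite{Z}.

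\medskip
\textbf{Logarithmic tails.} The transition is visible among the laws with $\F\in\mathcal R_{-\alpha}$. For a particular family with $\alpha>1$, Shepp and Farahmand \cite{SF} found that $\E N_n\sim\frac{2\alpha-2}{2\alpha-1}\log n$. For $\alpha<1$, Kabluchko and Zaporozhets \cite{KZ} proved that $N_{2n}$ and $N_{2n+1}$ converge in distribution, provided that $X\ne0$ a.s.\ and (B) below holds. They left the behaviour of $N_n$ for $\alpha=1$ open, and conjectured that $\E N_n\sim K\log\log n$ for some $K>0$ (remark 1.13 of \cite{KZ}). We consider the following conditions:
\begin{enumerate}
\item[(A)] $\F\in\mathcal R_{-1}$, or $\F(t)\asymp1/t$ as $t\to\infty$;
\item[(B)] $\PP(X>x)/\PP(|X|>x)\to\beta\in[0,1]$ as $x\to\infty$.
\end{enumerate}
Put
\[
L(t):=\int_0^t\F(u)\,du,\quad a_n:=\inf\{t\ge1:\F(t)\le1/n\},\quad
\Lambda_n:=\log\frac{nL(a_n)}{a_n}.
\]

\begin{theorem}[Real zeros at the critical index]\label{T_crit}
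Assume (A) and (B), and let $\gamma:=\beta(1-\beta)$.
\begin{enumerate}
\item[a)] We have $\Lambda_n\to\infty$ and
\[
N_n/\Lambda_n\longrightarrow1+4\gamma\quad\text{in }L^1.
\]
In particular, if $\F(t)\asymp1/t$, then $\E N_n\sim(1+4\gamma)\log\log n$.
\item[b)] If $\F(t)\asymp1/t$ and $X=\varsigma|X|$ with a sign $\varsigma$ independent of $|X|$, then
\[
\frac{N_n-(1+4\gamma)\log\log n}{\sqrt{\log\log n}}\Longrightarrow\mathcal N(0,\,1+12\gamma-16\gamma^2).
\]
\end{enumerate}
\end{theorem}

For symmetric $X$ the two constants are $2$ and $3$. The conjecture is thus true for tails of order $1/t$, but a slowly varying factor can change the rate.

\begin{example}[Other rates at the critical index]
If $\F(t)\sim t^{-1}(\log t)^b$, $b\in\mathbb R$, then $\Lambda_n\sim\max(1,-b)\log\log n$. If $\F(t)\sim t^{-1}\exp(-(\log t)^b)$, $b\in(0,1)$, then $\Lambda_n\sim(\log n)^b$.
\end{example}

\textbf{Moment conditions.} We also determine how much integrability is needed for Shepp's lower bound, and for $N_n$ to grow at all. No regularity of the distribution is assumed in the positive statements of a) and c).

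\begin{theorem}[Moments and the number of real zeros]\label{T_mom}\
\begin{enumerate}
\item[a)] If $\E|X|^\varepsilon<\infty$ for some $\varepsilon>0$, then $\log n/(1+N_n)$ is tight. In particular, $\liminf\E N_n/\log n>0$.
\item[b)] If $\Psi\ge1$ is nondecreasing and $\log\Psi(x)=o(\log x)$, then there is a symmetric $X$ with $\E\Psi(|X|)<\infty$ and $\E N_n=o(\log n)$.
\item[c)] If $\E\log^+|X|<\infty$, then $N_n\to\infty$ in probability. On the other hand, there is a symmetric $X$ with $\F(t)=O(t^{-1}\log t)$ and $\sup_n\E N_n<\infty$.
\item[d)] If $\F\in\mathcal R_{-\alpha}$, $\alpha\in(0,1)$, then $\sup_n\E N_n^2<\infty$.
\end{enumerate}
\end{theorem}

By d), the means converge in the limit theorem of \cite{KZ} for $\alpha\in(0,1)$, as conjectured in remark 1.12 there. Theorem \ref{T_mom} is a consequence of the abstract result of section \ref{S_all}. This gives an explicit function of $M_n$ which has the order of $N_n$, both in probability and in mean, whatever the distribution of $X$.

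\section{A moment bound for zeros in short intervals}

Fix $n\ge1$ and $\omega\in\{-1,1\}$, and let $N(I)$ be the number of zeros in $I$ of
\[
f(s):=P_n(\omega e^{-s})=\sum_{k=0}^n\omega^kX_ke^{-ks},
\]
with the same conventions as for $N_n$. Since $x^nP_n(1/x)$ has the same law as $P_n$, it suffices to study $s\ge0$.

Call the law of $X$ \emph{$\theta$-spread} if $p_0:=\PP(X\ne0)\ge\theta$ and $\PP(|X-x|\ge\theta|x|)\ge\theta$ for all $x\in\mathbb R$. Every non-degenerate law is $\theta$-spread for some $\theta>0$: if $I_1,I_2$ are disjoint compact intervals of positive probability, then $\max_i\operatorname{dist}(x,I_i)/|x|$ is bounded below. In statements about $\theta$-spread laws, the constants $c,C>0$ depend only on $\theta$. Elsewhere they may depend on the law of $X$.

\begin{theorem}[Zeros in short intervals]\label{T_short}
If the law of $X$ is $\theta$-spread, and $I=[0,1/n]$ or $I=[u,2u]$ with $u>0$, then $\E N(I)^4\le C$.
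\end{theorem}

We measure the size of $X$ by
\[
h(t):=\E\min(1,X^2e^{-2t})\quad\text{and}\quad H(t):=\int_t^\infty h(u)\,du.
\]
The function $h$ is continuous and decreases from $p_0$ to $0$, strictly where $h<p_0$. For $u\ge0$,
\begin{equation}\label{E_h}
\F\le h,\qquad e^{-2u}h(t)\le h(t+u)\le\F(t)+e^{-2u}h(t),\qquad H\ge h/2.
\end{equation}
Esseen's inequality \cite{E} says that a sum of independent variables $\xi_k$ lies in a given interval of length $b$ with probability at most $C(\sum\E\min(1,\tilde\xi_k^2/b^2))^{-1/2}$, where $\tilde\xi_k$ is the symmetrization of $\xi_k$. For $\theta$-spread laws and any finite index set $K$ it gives
\begin{equation}\label{E_ess}
\PP\Big(\Big|\sum_{k\in K}\omega^kX_ke^{-ks}\Big|\le4e^t\Big)\le C\Big(\sum_{k\in K}h(t+ks)\Big)^{-1/2}.
\end{equation}
Summation by parts shows that for $\operatorname{Re}z>0$,
\begin{equation}\label{E_abel}
\Big|\sum_{k\le n}b_ke^{-kz}\Big|\le\frac{|z|}{\operatorname{Re}z}\max_{m\le n}\Big|\sum_{k\le m}b_k\Big|.
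\end{equation}

Counting zeros by means of small-ball probabilities goes back to \cite{LO}. As we have no moments, we first remove the large terms by Rolle's theorem, as in the classical proof of Descartes' rule. We write $\partial$ for differentiation.

\begin{lemma}[Many zeros force small values]\label{L_zeros}
Let $F(z)=\sum_{i=1}^qb_ie^{-k_iz}+g(z)$ with $q\ge1$, $b_i\in\mathbb R$ and $k_i\ge0$. Suppose that $g$ is entire, real on $\mathbb R$, and that $|g|\le1$ for $|z|\le10$. If $F$ has at least $M>q$ zeros in $[0,1]$, then $|F|\le4^{q-M}(1+2q)^q$ on $[1,2]$.
\end{lemma}

\begin{proof}
Let $F_0:=F$ and $F_j:=(\partial+k_j)F_{j-1}$. Rolle's theorem, applied to $e^{k_js}F_{j-1}(s)$, yields $1\ge z_0\ge\cdots\ge z_q\ge0$ such that $F_j(z_j)=0$ and $F_j$ has at least $M-j$ zeros in $[0,z_j]$.

The exponentials do not contribute to $F_q$. Cauchy's estimate, used $q$ times with radius $1/q$, gives $|F_q|\le\prod(k_i+q)$ for $|z|\le9$. Dividing out $M-q$ zeros and using the maximum principle, we get $|F_q|\le4^{q-M}\prod(k_i+q)$ on $[0,2]$. Since $F_{j-1}(s)=\int_{z_{j-1}}^se^{-k_j(s-u)}F_j(u)\,du$,
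\[
\sup_{[z_{j-1},2]}|F_{j-1}|\le\min(2,1/k_j)\sup_{[z_j,2]}|F_j|.
\]
Finally, $(k_j+q)\min(2,1/k_j)\le1+2q$.
\end{proof}

\begin{proof}[Proof of theorem \ref{T_short}]
For $a\ge0$ let $w:=(a+1/n)/40$. Each interval in the theorem is covered by $40$ intervals of the form $[a,a+w]$. It is therefore enough to show, for large integers $\lambda$, that
\[
\PP\big(N([a,a+w])\ge\lambda^2\big)\le Ce^{-c\sqrt\lambda}.
\]
As there are at most $n$ zeros, we may assume $\lambda<\theta(n+1)$.

Put $s_1:=a-20w=(a-1/n)/2$ and $s_2:=a+2w$, and choose $t$ with $\sum_{k\le n}h(t+ks_2)=\lambda$. By (\ref{E_h}), and since $s_2\le2a+1/n$,
\begin{equation}\label{E_cost}
\sum_{k\le n}h(t+ks_1)\le e\sum_{k\le n}h(t+ka/2)\le4e\sum_{k\le n}h(t+2ka)\le4e^3\lambda.
\end{equation}
The indices $k\le1/(40w)$ satisfy $k\le n$ and $ks_2\le2$, so that $h(t)(1+1/w)\le C\lambda$.

\smallskip
(i) Let $B:=\{k\le n:|X_k|>e^{t+ks_1}\}$ and $\mu:=\E[X;|X|\le e^t]$. Write
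\[
f(z)=\mu\sum_{k\le n}\omega^ke^{-kz}+\sum_{k\in B}\omega^kX_ke^{-kz}+G(z),
\]
so that $G$ has coefficients $\omega^k(X_k1_{k\notin B}-\mu)$. By (\ref{E_cost}) and Chernoff's bound, $\#B\le C\lambda$ except with probability $e^{-\lambda}$.

The means $\mu_k:=\E[X_k1_{k\notin B}]$ satisfy $|\mu_k-\mu|e^{-ks_1}\le Ce^th(t)$; if $s_1<0$, use $ks_1\ge-1/2$. On the disc $\Delta:=\{|z-a|\le10w\}$ we have $\operatorname{Re}z\ge s_1+10w$, and hence $|\E G|\le C\lambda e^t$. The variances of the $X_k1_{k\notin B}e^{-ks_1}$ add up to at most $C\lambda e^{2t}$. Kolmogorov's inequality and (\ref{E_abel}), applied at $z-s_1$, now show that $\sup_\Delta|G|\le Ce^{t+\lambda}$ except with probability $Ce^{-\lambda}$.

Let $\phi(z):=1-\omega e^{-z}$. Then $\sup_\Delta|\phi|\le C\inf_{[a+w,a+2w]}\phi$, and $\phi f-\phi G$ is a sum of $2\#B+2$ exponentials. We apply lemma \ref{L_zeros} to $\phi f$, rescaled by $z=a+w\zeta$. Outside the exceptional events, and for large $\lambda$, the presence of $\lambda^2$ zeros in $[a,a+w]$ implies
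\begin{equation}\label{E_small}
\sup_{[a+w,a+2w]}|f|\le e^{t-\lambda^2}.
\end{equation}

(ii) It remains to bound the probability of (\ref{E_small}). If $\sum_{k\le n}h(t-\lambda+ks_2)\ge\lambda e^{2\lambda}/2$, it is at most $Ce^{-\lambda}$ by (\ref{E_ess}). Otherwise (\ref{E_h}) shows that the nonincreasing numbers $\pi_k:=\F(t-\lambda+ks_2)$ satisfy $\sum_{k\le n}\pi_k\ge\lambda/2$.

Let $r:=\lfloor\sqrt\lambda\rfloor$, $b:=\max(1,\lfloor1/(80rw)\rfloor)$, and
\[
K_i:=\{k\le n:\lfloor k/b\rfloor\equiv2i\bmod2r\},\qquad0\le i<r.
\]
Different classes are more than $1/(80rw)$ apart. We claim that
\[
\sum_{k\in K_i}\F(t-\lambda-2+ks_2)\ge\frac\lambda{8r}-1.
\]
For $b=1$ this follows from monotonicity. For $b>1$ we have $2rb\le n$ and $2rbs_2\le2$. Each complete period, starting at $k'$ say, then contributes at least $b\pi_{k'}$ to the left-hand side, and the complete periods carry at least half of $\sum\pi_k$. This proves the claim.

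Take independent copies $X_k'$. As the law is $\theta$-spread, except with probability $Ce^{-c\sqrt\lambda}$ each $K_i$ contains an index $k_i$ with $|X_{k_i}-X'_{k_i}|\ge\theta e^{t-\lambda-2+k_is_2}$. Condition on the unordered pairs $\{X_k,X_k'\}$, choose the $k_i$, and condition also on all other $X_k$. This leaves $2^r$ equally likely functions $f$.

The difference $g$ of two of them is a combination of some of the $e^{-k_is}$. Let $k$ be the smallest exponent which occurs. Remove each other exponent $l$ by the operation $g(s)\mapsto g(s+w/r)-e^{-lw/r}g(s)$. It at most doubles the supremum, and multiplies the coefficient of $e^{-ks}$ by at least $e^{-kw/r}/(160r^2)$. Evaluating the result at $a+w$, we find
\[
\sup_{[a+w,a+2w]}|g|\ge\theta e^{t-\lambda-2}(320r^2)^{-r}>2e^{t-\lambda^2}.
\]
Hence at most one of the $2^r$ functions satisfies (\ref{E_small}).
\end{proof}

\section{Long intervals governed by a single coefficient}

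For heavy tails most short intervals contain no zero, because one term of $f$ outweighs the sum of the others. We now identify long intervals to which the bound of theorem \ref{T_short} extends. Suppose that $T:=\operatorname{ess\,sup}|X|\in(0,\infty)$. Put $t_0:=-\infty$ and $\sigma_0:=\infty$, and define
\begin{equation}\label{E_sigma}
h(t_j)=2^{-j}p_0,\qquad\sigma_j:=H(t_j),\qquad j\ge1.
\end{equation}

\begin{theorem}[Zeros between consecutive scales]\label{T_long}
If the law of $X$ is bounded and $\theta$-spread, then $\E[N([\sigma_{j+1},\sigma_j])^2;M_n=T]\le C$ for all $j\ge0$.
\end{theorem}

\begin{proof}
Write $t:=t_j$, $p:=2^{-j}p_0$, $\sigma:=\sigma_j$, $\sigma':=\sigma_{j+1}$, $g:=t_{j+1}-t_j$, and $y:=t_{j+1}-1$. For $j=0$ we read $e^t=0$ and $g=\infty$. By theorem \ref{T_short} we may assume $\sigma\ge5\sigma'$. From $\sigma-\sigma'\le pg$ and (\ref{E_h}) we get
\begin{equation}\label{E_gap}
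p\le4\sigma',\quad\sigma\le\tfrac54pg,\quad y\ge t,\quad p/3\le\F(y)\le\F(t)\le p,\quad H(y)\le5\sigma'.
\end{equation}
Let $\kappa:=\min\{k:|X_k|>e^y\}$, so that $\kappa\le n$ if $M_n=T$. Let $K:=\{k<\kappa:|X_k|>e^t\}$ and $q:=\#K$. Then $\PP(q\ge i)\le(2/3)^i$. We are going to show that for $\lambda\ge1$,
\begin{equation}\label{E_claim}
\PP\big(\kappa\le n,\ N([\lambda\sigma',\sigma/\lambda])>2q+2\big)\le C\lambda^{-1/4}.
\end{equation}

This implies the theorem. Indeed, let $I_i:=[2^i\sigma',2^{-i}\sigma]$, and let $B_i$ be the event in (\ref{E_claim}) for $\lambda=2^i$. On $\{\kappa\le n\}$,
\[
N(I_0)\le2q+2+\sum_{i\ge0}1_{B_i}N(I_i\setminus I_{i+1}).
\]
By theorem \ref{T_short} and H\"older's inequality, the $i$th term has $L^2$-norm at most $C2^{-i/16}$.

To prove (\ref{E_claim}) we may assume that $\lambda$ is large and that $a:=\lambda\sigma'\le b:=\sigma/\lambda$. Then $a\ge\lambda p/4$ and $g\ge\lambda^2/5$. If $a<1$, put
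\[
\mu:=\E[X;|X|\le e^t],\quad\phi(z):=1-\omega e^{-z},\quad E:=\{0,n+1\}\cup K\cup(K+1).
\]
If $a\ge1$, put $\mu:=0$, $\phi:=1$, and $E:=K$. Let $u:=\lambda^{1/4}$, let $W$ be the closed complex $a/100$-neighbourhood of $[a,b]$, and let
\[
G(z):=\sum_{k\le n}\omega^k(X_k1_{|X_k|\le e^t}-\mu)e^{-kz}.
\]
On $\{\kappa\le n\}$, each of the following holds outside an event of probability $C/u$.

\smallskip
(i) \emph{$\kappa\le u/p$ and $q\le u$.} Both variables have geometric tails.

(ii) \emph{$|l-\kappa|\ge1/(up)$ for all $l\in E$.} We have $\PP(\kappa=k)\le p$, and $\PP(\kappa-i\in K)\le p\,\E q\le2p$ for each $i\ge1$. This bounds the exceptional probability by $2/u$ if $a\ge1$, and by $C(1/u+p)$ if $a<1$. In the latter case $p<4/\lambda$.

(iii) \emph{$|G|\le2e^t$ on $W$.} For $a\ge1$, sum a geometric series. For $a<1$, the terms of $G(a/2)$ are centred, with total variance at most $2e^{2t}p/a\le8e^{2t}/\lambda$. Use Kolmogorov's inequality and (\ref{E_abel}).

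(iv) \emph{$\sum_{k>\kappa}|X_k|1_{|X_k|>e^t}e^{-(k-\kappa)a/2}\le e^y/100$.} As $\kappa$ is a stopping time, this follows from Markov's inequality and
\[
\E\sum_{i\ge1}\min(1,|X|e^{-y-ia/2})1_{|X|>e^t}\le\frac2a\,(p+H(y))\le\frac{18}\lambda.
\]

Assume (i)--(iv). On $W$ we have $|G(z)|\le|X_\kappa e^{-\kappa z}|/100$. For $j=0$ this is trivial, and otherwise it holds since $y-t-\kappa\operatorname{Re}z\ge g/2-1$ by (\ref{E_gap}). Therefore
\[
\phi(z)f(z)=\sum_{l\in E}b_le^{-lz}+\omega^\kappa X_\kappa e^{-\kappa z}\phi(z)(1+r(z)),
\]
with real $b_l$ and $|r|\le1/50$ on $W$.

Fix $s\in[a,b]$. On the disc $|z-s|\le a/100$ we have $|\phi(z)-\phi(s)|\le\phi(s)/100$, because $e^{-s}(e^{s/100}-1)\le(1-e^{-s})/100$. Thus $\phi\cdot(1+r)=\phi(s)(1+\psi)$ there, with $|\psi|\le1/25$. Let $d:=\#E\le2q+2$ and $\mathcal D:=\prod_{l\in E}(\partial+l)$. Then $\mathcal D(\phi f)(s)$ is a nonzero multiple of
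\[
1+\Big(\prod_{l\in E}\Big(1+\frac\partial{l-\kappa}\Big)\psi\Big)(s).
\]
By (ii) and Cauchy's estimate, used $d$ times with radius $a/(100d)$, the second term has modulus at most $\frac1{25}\exp(400d^2u/\lambda)$. This is less than $1$ for large $\lambda$. Hence $\mathcal D(\phi f)$ has no zero in $[a,b]$, and Rolle's theorem gives $N([a,b])\le d$.
\end{proof}

\section{The number of real zeros for arbitrary distributions}\label{S_all}

Let $J:=\lceil\log_2(n+1)\rceil$. For a bounded law with $p_0>0$, and with $\sigma_j$ as in (\ref{E_sigma}), put
\[
D:=\sum_{j=0}^{J-1}\Big(1-\frac{\sigma_{j+1}}{\sigma_j}\Big)\in[1,J].
\]
For arbitrary $X$ and $T>0$, let $D_n(T)$ be the value of $D$ for the law of $\min(|X|,T)$, and let $D_n(0):=1$.

\begin{theorem}[The order of $N_n$]\label{T_all}
For every non-degenerate $X$, the variables $(1+N_n)/D_n(M_n)$ are bounded in $L^2$, and their reciprocals are tight. Moreover,
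\[
\E(1+N_n)^p\asymp\E D_n(M_n)^p\quad\text{for }p=1,2.
\]
\end{theorem}

The number $D$ counts how often $h$ and $H$ can be halved simultaneously. Call $u_1<\cdots<u_R$ an \emph{$A$-chain} if $h(u_R)\ge2^{-J}p_0$, and if $h(u_i)\ge Ah(u_{i+1})$ and $H(u_i)\ge AH(u_{i+1})$ for $i<R$. Let $R_A$ be the largest possible $R$.

\begin{lemma}[Chains]\label{L_chain}\
\begin{enumerate}
\item[a)] For $A\ge2$ we have $R_2/4\le D\le3R_A\log_2A$.
\item[b)] Suppose that for two bounded laws the ratio $h_1/h_2$ is monotone, with values in $[1/\rho,\rho]$, $\rho\ge2$. Then the corresponding values of $D$ satisfy $D^{(1)}\le C(D^{(2)}+\log\rho)$, with an absolute constant $C$.
\end{enumerate}
\end{lemma}

\begin{proof}
a) In a $2$-chain, each $(u_i,u_{i+1}]$ contains some $t_{j(i)}$ with $1\le j(i)\le J$, and $\sigma_{j(i+2)}\le\sigma_{j(i)}/2$. The terms of $D$ with $j(i)\le j<j(i+2)$ therefore add up to at least $1/2$. Together with the term $j=0$ this gives the first inequality.

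For the second, let $j_1:=1$, and let $j_{i+1}$ be the least $j\le J$ with $2^{j-j_i}\ge A$ and $\sigma_{j_i}\ge A\sigma_j$. The $t_{j_i}$ form an $A$-chain. Let $j':=j_{i+1}-1$, or $j':=J$ if $j_{i+1}$ does not exist. The terms with $j_i\le j<j'$ add up to at most $\min(j'-j_i,\log(\sigma_{j_i}/\sigma_{j'}))\le\log_2A$. Hence $D\le1+R_A(1+\log_2A)$.

b) The ratio $H_1/H_2$ is also monotone, with values in $[1/\rho,\rho]$. Take a $4$-chain for the first law. A step on which $h_2$ or $H_2$ is not halved changes one of the two ratios by a factor at least $2$. There are at most $4\log_2\rho$ such steps. Delete their right endpoints, and then the last $\lceil2\log_2\rho\rceil$ remaining points. What is left is a $2$-chain for the second law, and a) applies.
\end{proof}

\begin{lemma}[Bounded laws]\label{L_bdd}
Let the law of $X$ be $\theta$-spread, with $T=\operatorname{ess\,sup}|X|<\infty$.
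\begin{enumerate}
\item[a)] If $\PP(|X|=T)\ge1/(n+1)$, then $\sigma_J\le1/n$ and $\E[N_n^2;M_n=T]\le CD^2$.
\item[b)] For each $\delta>0$ there is $c(\delta,\theta)>0$ with $\PP(1+N_n<c(\delta,\theta)D)\le\delta$.
\end{enumerate}
\end{lemma}

\begin{proof}
a) We have $h(t_J)\le1/(n+1)\le h(\log T)$. Hence $t_J\ge\log T$ and $\sigma_J=h(t_J)/2\le1/n$. At most $2D$ indices $j<J$ satisfy $\sigma_j\ge2\sigma_{j+1}$, and to these we apply theorem \ref{T_long}. The other intervals $[\sigma_{j+1},\sigma_j]$ form at most $2D$ runs, of total logarithmic length at most $2D$. Together with $[0,\sigma_J]$ they are covered by $CD$ intervals as in theorem \ref{T_short}. Now use Minkowski's inequality, for both values of $\omega$ and for the reversed polynomial.

b) We look for sign changes with $\omega=-1$. Let $\varepsilon\le\theta/4$ be small, take a longest $\varepsilon^{-2}$-chain, and discard its last point. We obtain a chain $u_0<\cdots<u_{4m}$ with $h(u_{4m})\ge1/(\varepsilon n)$ and $D\le C(m+1)\log(1/\varepsilon)$. As $1+N_n\ge1$, we may assume that $m$ is large. Put
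\[
K_i:=\Big\lceil\frac1{\varepsilon h(u_{2i})}\Big\rceil\le n,\quad s_i:=\varepsilon H(u_{2i-1}),\quad
S_i:=\sum_{K_{i-1}<k\le K_i}(-1)^kX_ke^{-ks_i}.
\]
The variables $S_1,\ldots,S_{2m}$ are independent.

Fix $i$, and write $t:=u_{2i-1}$ and $s:=s_i$. Then $h(t)\le\varepsilon^2$, and $K_is\ge H(t)/h(u_{2i})\ge u_{2i}-t$. Comparing sums with integrals, we get
\[
\sum_{k\le K_{i-1}}h(t+ks)\le3\varepsilon,\qquad\sum_{k>K_i}h(t+ks)\le\varepsilon,\qquad\sum_{k\ge0}h(t+ks)\ge\frac1\varepsilon.
\]
By (\ref{E_ess}), $|S_i|>4e^t$ except with probability $C\sqrt\varepsilon$.

The difference $f(s)-S_i$ consists of two sums over intervals of indices. In either sum, replace each term by the nearest point of $[-e^t,e^t]$. This changes the sum with probability at most $3\varepsilon$. The new sum has variance at most $3\varepsilon e^{2t}$. Its mean is the expectation of an alternating series in the single variable $X$, whose terms decrease in modulus. The mean is therefore at most $e^t\sqrt{h(t)}\le\varepsilon e^t$ in modulus. By Chebyshev's inequality, $f(s)S_i>0$ except with probability $C\sqrt\varepsilon$.

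Next, shift the range of summation in $S_i$ by one. The resulting sum $S_i'$ has the law of $-e^{-s}S_i$, and $|S_i-S_i'|\le2e^t$ except with probability $2\varepsilon^2$. Hence $S_i$ takes each sign with probability at least $1/2-C\sqrt\varepsilon\ge1/3$.

It follows that, except with probability $C/m$, at least $m/6$ of the pairs $(S_{2l-1},S_{2l})$ have opposite signs. By Markov's inequality, except with probability $C\sqrt\varepsilon$, at most $m/12$ indices have $f(s_i)S_i\le0$. Then $N_n\ge m/12$.
\end{proof}

\begin{proof}[Proof of theorem \ref{T_all}]
Enlarging the probability space, write $|X|=Q(U)$ and $|X_k|=Q(U_k)$, with $Q$ nonincreasing and the $U_k$ iid uniform on $(0,1)$. Let $V:=\min_{k\le n}U_k$, and let $\xi$ be the coefficient at which the minimum is attained, so that $|\xi|=Q(V)=M_n$. Put
\[
\rho:=2\max\big((n+1)V,\,1/((n+1)V)\big).
\]
The density of $(n+1)V$ is at most $e^{-x/2}$, so that $\E\log^2\rho\le C$.

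Let the law of $X$ be $4\theta$-spread, and fix $v_0\in(0,\theta]$. The event $V>v_0$ has exponentially small probability. Since $N_n\le n$ and $D_n\le J$, it can be ignored.

Condition on $\xi$ and on $V=v\le v_0$, and let $T:=Q(v)>0$. The position of $\xi$ is uniform, and the other coefficients are iid with the law $\nu_v$ of $X$ given $U>v$. The law
\[
\nu^*:=\frac n{n+1}\,\nu_v+\frac1{n+1}\,\delta_\xi
\]
is $\theta$-spread and satisfies the assumption of lemma \ref{L_bdd} a). A sample of size $n+1$ from this mixture uses the second component exactly once with probability at least $1/e$. Therefore
\begin{equation}\label{E_dom}
\PP\big((X_0,\ldots,X_n)\in\cdot\mid V,\xi\big)\le e\,(\nu^*)^{\otimes(n+1)}\big(\,\cdot\,\cap\{M_n=T\}\big).
\end{equation}
We mark the quantities belonging to $\nu^*$ by a star. By lemma \ref{L_bdd}, the conditional laws of $(1+N_n)/D^*$ are uniformly bounded in $L^2$, and those of $D^*/(1+N_n)$ are uniformly tight. In particular, $\E[(1+N_n)^p\mid V,\xi]\asymp(D^*)^p$ for $p=1,2$.

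It remains to compare $D^*$ with $D_n(T)$. Let
\[
h_0(t):=\int_v^1\min(1,Q(u)^2e^{-2t})\,du,\qquad\chi(t):=\min(1,T^2e^{-2t}).
\]
The function $h$ of $\min(|X|,T)$ is $h_0+v\chi$, while $h^*=\frac n{(n+1)(1-v)}h_0+\frac1{n+1}\chi$. Since $h_0/\chi$ is monotone, so is the ratio of these two functions, and its values lie in $[1/\rho,\rho]$. Lemma \ref{L_chain} b) gives
\[
D^*\le C(D_n(T)+\log\rho)\quad\text{and}\quad D_n(T)\le C(D^*+\log\rho).
\]
As $D^*,D_n(T)\ge1$ and $\E\log^2\rho\le C$, all assertions follow.
\end{proof}

\section{Application to logarithmic tails and moment conditions}

We now deduce the theorems of the introduction, keeping the notation $Q,V,\rho,\nu^*$ of the last proof. That real zeros arise where two dominant terms cancel is the idea behind the use of the Newton polygon in \cite{KZ}, compare also \cite{S1}. At the critical index the dominant terms turn out to be the records of an iid sequence, and theorems \ref{T_short} and \ref{T_long} control the errors.

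\begin{proof}[Proof of theorem \ref{T_crit}]
Under (A) we have $n\F(a_n)\asymp1$, $t\F(t)=o(L(t))$, and
\begin{equation}\label{E_potter}
c\,(t/t')^{1/2}\le\F(t')/\F(t)\le C(t/t')^2\quad\text{for }1\le t'\le t.
\end{equation}
For $\F\in\mathcal R_{-1}$ use Karamata's theorem and Potter's bounds (cf.\ \cite{BGT}). In particular $\Lambda_n\to\infty$, and $\Lambda_n=\log\log n+O(1)$ if $\F(t)\asymp1/t$. By (\ref{E_h}), $h(t)\le\F(t/2)+e^{-t}\le C\F(t)$ for $t\ge0$. Put $s_0:=4a_n/n$ and $s_1:=L(a_n)$.

\smallskip
(i) We first show that
\begin{equation}\label{E_ends}
\E N\big([0,s_0]\cup[s_1,\infty)\big)=O(1).
\end{equation}
Condition on $\xi$ and on $V=v\le v_0$, with $v_0$ small, and let $\tau:=\log M_n$. Then $\F(\tau)\asymp v$, so that $|\log(\tau/a_n)|\le C\log\rho$ by (\ref{E_potter}).

We have $h^*\le2h+1/n$. Hence $h^*(\tau/2)\le C\rho/n$, while $H^*(\tau/2)\ge\tau/(4n)$. Thus at most $C\log\rho$ indices $j\le J$ have $\sigma_j^*<\tau/(4n)$. For small $v_0$, the level $t_1^*$ exceeds a fixed $t$ with $\F(t)>3p_0/4$, so that
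\[
\sigma_1^*\le C(L(\tau)+\tau/n)\le C(1+\tau/a_n)\,s_1.
\]
The set in (\ref{E_ends}) is therefore covered by $C\log\rho$ intervals to which theorem \ref{T_short} or \ref{T_long} applies for $\nu^*$. Now (\ref{E_ends}) follows from (\ref{E_dom}).

\smallskip
(ii) We construct the coefficients from a Poisson process. Write $X=\varsigma Q(U)$ with $\varsigma=\pm1$; in case b), take $\varsigma$ independent of $U$. Consider a Poisson process of points $(x,u)\in(0,\infty)\times(0,1)$ with intensity $dx\,du/(1-u)$. Give each point a sign with the law of $\varsigma$ given $U=u$, and an independent fair bit $b$. Define its \emph{index}, \emph{height} and \emph{slope} by
\[
k:=2\lfloor x/2\rfloor+b,\qquad y:=\log Q(u),\qquad r:=y/x.
\]
Note that $|k-x|<2$. Let $X_k:=\varsigma Q(u)$ for the point of index $k$ with the least $u$. These variables are iid with the required law.

Heights above $y$ occur at rate $\Phi(y):=-\log(1-\F(y))\sim\F(y)$ per unit of $x$. Fix $y_0\ge1$ with $\F(y_0)<1$, and let
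\[
\ell(y):=y\Phi(y),\qquad m(t):=\int_{(y_0,t]}y\,|d\Phi(y)|=\ell(y_0)-\ell(t)+\int_{y_0}^t\Phi(y)\,dy.
\]
Then $m(a_n)\asymp L(a_n)$ and $\ell(a_n)\asymp a_n/n$.

Call a point \emph{admissible} if $y_0<y\le a_n$. Since $dx=y\,d(1/r)$, the values $1/r$ of the admissible points form a Poisson process of rate $m(a_n)$, with iid marks $(u,\varsigma,b)$. The \emph{leader} at $s$ is the admissible point with $r>s$ which has the least $u$. As $s$ decreases, the leader changes exactly at the lower records of the marks $u$. Let $Z(I)$ be the number of $s\in I$ at which the sign $\varsigma\omega^b$ of the leader changes, and let $R_n$ be the number of records with $r\ge s_0$.

After a monotone change of the marks $u$, the admissible points are the part below level $m(a_n)$ of a unit Poisson process on $(0,\infty)^2$. The record times of the latter form a Poisson process with intensity $dt/t$ (see chapter 4 of \cite{R}). Hence $\E Z([s,2s])^2\le C$. The mean number of admissible points before time $1/m(a_n)$ is $1$. The mean number of non-admissible records after that time is $\int_1^\infty e^{-t}dt/t$. Therefore $\E Z([s_1,\infty))=O(1)$, and $R_n$ differs from a Poisson variable of mean $\Lambda_n+O(1)$ by a term bounded in $L^1$.

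\smallskip
(iii) For small $\eta>0$, call $s$ \emph{$\eta$-regular} if there is $y_*\in[\max(y_0,s,1/s),a_n]$ such that $\ell\le\eta s$ on $[y_*,a_n]$ and
\[
\Theta:=\frac{m(a_n)-m(y_*)}s\in\Big[\log\frac1\eta,\ \log\frac1\eta+2\Big].
\]
We claim that then
\begin{equation}\label{E_match}
\PP\big(N([s,2s])\ne Z([s,2s])\big)\le C\eta^{1/4}.
\end{equation}

Let $\mathcal P$ be the set of points with $y_*<y\le a_n$ and $r>s/2$. Its mean size is $2\Theta$, and its slopes have intensity at most $4\Theta\,dr/s$. The mean number of its heights in any interval $[y,2y]$ is at most $4\eta$. Also, $\Phi(y_*)\le\eta$. Counting points and pairs of points, we see that each of the following fails with probability at most $C\eta^{1/4}$:
\begin{itemize}
\item some point of $\mathcal P$ has slope greater than $3s$;
\item the numbers $s$, $2s$ and the slopes in $\mathcal P$ are at least $\eta s$ apart;
\item any two among $y_*$ and the heights in $\mathcal P$ differ by a factor at least $\eta^{-2}$;
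\item no point of $\mathcal P$ shares its index with another point of height above $y_*$;
\item no point with $x\le n+2$ has $y>a_n$ and $r>s/2$.
\end{itemize}
For the last item, (\ref{E_potter}) gives
\[
\int_0^{n+2}\Phi(\max(a_n,xs/2))\,dx\le C\Big(\frac{a_n}{ns}\Big)^{1/2}\le C\eta^{1/2}.
\]

Assume all five properties. Each $p\in\mathcal P$ has $x\le2a_n/s\le C\eta n$, and supplies a term $f_p(z)=\omega^kX_ke^{-kz}$ of $f$. All other coefficients satisfy $\log|X_k|\le\max(y_*,(k+2)s/2)$.

Fix $\sigma\in[s,2s]$. At most one point $p'\in\mathcal P$ has a slope $r'$ with $|r'-\sigma|<\eta s/2$. Let $p$ be the highest point of $\mathcal P$ with slope at least $\sigma+\eta s/2$, and let $y$ be its height. For $|z-\sigma|\le\eta s/4$ we have $\log|f_p(z)|\ge\eta y/12-6s$. Every coefficient not supplied by $p$ or $p'$ satisfies
\[
\log|X_k|\le\max\big(\eta^2y,\ (k+2)(\operatorname{Re}z-\eta s/4)\big).
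\]
The corresponding terms add up to at most $(e^{\eta^2y}+e^{6s})(1+4/(\eta s))$ in modulus. Since $\max(1,s,1/s)\le\eta^2y$, we obtain, for small $\eta$,
\[
f=f_p\cdot(1+\psi)+f_{p'}\quad\text{with }|\psi|\le e^{-\eta y/20}
\]
on this disc. By Cauchy's estimate, $|\psi(\sigma)|$ and $|\psi'(\sigma)|$ are at most $1/4$.

If $p'$ is absent, or is lower than $p$ so that its term can be included in $\psi$, then $p$ is the leader at $\sigma$ and $f(\sigma)$ has its sign. Otherwise $p'$ is a record. The interval $|\sigma-r'|<\eta s/2$ then lies in $(s,2s)$, and $p$ is the same throughout it. The indices $k,k'$ of $p,p'$ satisfy $k'-k\ge1$, because $x\le\eta^2x'$ and $x'\ge\eta^{-2}/2$. Hence
\[
(f/f_{p'})'=(f_p/f_{p'})\big((k'-k)(1+\psi)+\psi'\big)\ne0
\]
on this interval. At its endpoints $f$ has the signs of $f_{p'}$ and $f_p$. So $f$ has one simple zero there if these signs differ, and none otherwise. This proves (\ref{E_match}).

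\smallskip
(iv) Cover $[s_0,s_1]$ by $O(\Lambda_n)$ intervals $I=[s,2s]$, $s=2^is_0$. By theorem \ref{T_short} and (\ref{E_match}), $\E|N(I)-Z(I)|$ is always bounded, and is at most $C\eta^{1/8}$ if $s$ is $\eta$-regular. To check regularity we take for $y_*$ the least $y\ge y_0$ with $m(a_n)-m(y)\le(\log(1/\eta)+2)s$.

Suppose that $\F(t)\asymp1/t$. Then $\ell$ and the jumps of $m$ are bounded by some $C_0$, and $m(t)\asymp\log t$. For large $n$, every $s$ with $C\le s\le\log n/(\log\log n)^2$ has $y_*\ge n^c$, and is $(C_0/s)$-regular. Summing over $I$ and using (\ref{E_ends}), we get
\begin{equation}\label{E_err}
\E\big|N([0,\infty))-Z([s_0,\infty))\big|=O(\log\log\log n).
\end{equation}

Suppose now that $\F\in\mathcal R_{-1}$. Fix $\eta$, and let $n\to\infty$, $s/s_0\to\infty$ and $s_1/s\to\infty$. Then $m(y_*)\sim m(a_n)$, so that $y_*\to\infty$, and $y_*/s\to\infty$ because $m(y)\le Cy$. For fixed $B>1$ we have $m(By)-m(y)\sim\ell(y)\log B$. This gives
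\[
\ell\le(1+o(1))\,\frac{\log(1/\eta)+2}{\log B}\,s\quad\text{on }[y_*,a_n/B],
\]
while $\ell\sim\ell(a_n)=o(s)$ on $[a_n/B,a_n]$. As $B$ is arbitrary, $\ell=o(s)$ uniformly on $[y_*,a_n]$. In particular $1/s\le1/\ell(y_*)\le y_*$ eventually, and the jump of $m$ at $y_*$ is $o(s)$. So $s$ is eventually $\eta$-regular. Thus, for each $\eta$, all but a bounded number of the intervals are $\eta$-regular, and (\ref{E_err}) holds with $o(\Lambda_n)$ on the right.

\smallskip
(v) Let $(\varsigma_i,b_i)$ be the marks of the successive records, and $\varsigma_i':=\varsigma_i(-1)^{b_i}$. Adding $Z([s_0,\infty))$ over both values of $\omega$ gives
\[
Z_n:=\sum_{i<R_n}\big(1_{\varsigma_i\ne\varsigma_{i+1}}+1_{\varsigma_i'\ne\varsigma_{i+1}'}\big).
\]
The $\varsigma_i'$ are independent fair signs, independent of $R_n$ and the $\varsigma_i$.

Given the marks of the first $i$ records, the last of height $y$, the probability that $\varsigma_{i+1}=1$ is
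\[
\frac{\int_y^{a_n}\Phi_++O(\ell(y)+\ell(a_n))}{\int_y^{a_n}\Phi+O(\ell(y)+\ell(a_n))}.
\]
Here $\Phi_+$ is the part of $\Phi$ due to positive signs, and $\Phi_+/\Phi\to\beta$ by (B). By (A), the quotient is arbitrarily close to $\beta$ if $B\le y\le a_n/B$ with $B$ large.

For fixed $B$, the mean number of the first $R_n$ records outside this range is bounded. Indeed, each new record exceeds height $B$ with probability at least $1-m(B)/m(a_n)$, and $(m(a_n)-m(a_n/B))/s_0$ is bounded. Since $\E|R_n-\Lambda_n|=O(\sqrt{\Lambda_n})$, the first $\lfloor\Lambda_n\rfloor$ signs $\varsigma_i$ can be coupled to iid signs, positive with probability $\beta$, with $o(\Lambda_n)$ expected discrepancies. Hence $Z_n/\Lambda_n\to2\gamma+1/2$ in $L^1$. The reversed polynomial contributes the same amount, and a) follows from (iv).

In case b) the $\varsigma_i$ are themselves iid and independent of $R_n$. The summands of $Z_n$ form a stationary $1$-dependent sequence with mean $2\gamma+1/2$ and asymptotic variance
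\[
2\gamma(1-2\gamma)+2(\gamma-4\gamma^2)+\tfrac14.
\]
The fluctuations of $R_n$ add $(2\gamma+1/2)^2$. Thus
\[
\frac{Z_n-(2\gamma+\frac12)\Lambda_n}{\sqrt{\Lambda_n}}\Longrightarrow\mathcal N\big(0,\tfrac12+6\gamma-8\gamma^2\big).
\]
The variable $Z_n$ depends only on points of index at most $n/4+2$, and the points of index $k$ can be generated from $X_k$ and independent randomness. Doing the same for the reversed polynomial, with fresh randomness, yields an independent copy of $Z_n$ if $n>8$. Together with (\ref{E_err}) this proves b).
\end{proof}

\begin{proof}[Proof of theorem \ref{T_mom}]
We use theorem \ref{T_all} and lemma \ref{L_chain} a). Let $h_T,H_T$ belong to $\min(|X|,T)$, and let $\tau:=\log T$. Then $h_T=h$ on $(-\infty,\tau]$, and $h_T(t)=h(\tau)e^{-2(t-\tau)}$ for $t\ge\tau$. A $2$-chain has at most $C(1+\log^+(nh(\tau)))$ points in $[\tau,\infty)$. It has a bounded number of points in any interval on which $h_T$ or $H_T$ varies by a bounded factor. For $T=M_n$ we have $n\F(\tau)\le nV\le\rho$.

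\smallskip
a) There are $T_0,C>0$ such that $T_0\le M_n\le n^C$ with probability tending to $1$. For $T$ in this range, let $t_j,\sigma_j$ belong to $h_T$, and put $e_j:=\sigma_j/h_T(t_j)\ge1/2$. We have
\[
e_j\le t_{j+1}-t_j+e_{j+1}/2,\qquad e_J\le(\tau-t_J)^++1/2,\qquad t_J\le\tau+J.
\]
As $t_1$ is nondecreasing in $T$, it follows that $\sum_{j=1}^Je_j\le C_1J$. So $e_j\le2C_1$ for at least half of the indices. Any of these which are at least $\log_2(8C_1)$ apart give a $2$-chain. Hence $D_n(T)\ge c\log n$.

\smallskip
For the examples in b) and c), let $X$ be symmetric, and let $\log|X|$ take values $0=y_1<y_2<\cdots$, with $p_i:=\PP(\log|X|\ge y_i)$. In both cases $p_{i+1}\ge2e^{-2(y_{i+1}-y_i)}p_i$. By (\ref{E_h}) and induction, $h(y_i)\le2p_i$ and
\begin{equation}\label{E_disc}
p_{i+1}\le h(t)\le p_{i+1}+2p_ie^{-2(t-y_i)}\quad\text{on }[y_i,y_{i+1}].
\end{equation}
Define $m$ by $T=M_n=e^{y_m}$.

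\smallskip
b) Choose $A_i\nearrow\infty$ with $3\le A_i\le i+2$, so slowly that $\log\Psi(e^{2iA_i})\le i/2$ for large $i$. Let $p_{i+1}:=p_i/A_i$ and $y_{i+1}:=y_i+2A_i$. Then $\E\Psi(|X|)<\infty$.

Let $i<m$. By (\ref{E_disc}), $h$ varies by a factor at most $2$ on the second half of $[y_i,y_{i+1}]$. The integral of $h$ over the first half is at most $2p_i$, and that over the second half is at least $p_i$. So $H_T$ varies by a factor at most $3$ on the first half. Since $np_m\le A_m\rho$, we get $D_n(M_n)\le C(m+\log\rho)$. Finally,
\[
\E m\le\sum_i\min(1,(n+1)p_i)=o(\log n),
\]
because $i^{-1}\log(1/p_i)\to\infty$.

\smallskip
c) If $\E\log^+|X|<\infty$, then $H$ is finite, and $h$ and $H$ tend to $0$. For any $R$ there are thus $R$ points along which both drop by factors greater than $2$. As $M_n\nearrow\operatorname{ess\,sup}|X|$ a.s., these points eventually form a $2$-chain for $h_{M_n}$. Hence $D_n(M_n)\to\infty$ a.s.

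For the example, let $p_i:=2^{1-i}$ and $y_{i+1}-y_i:=2^iw_i\ge2$, where
\[
w_i:=2^{k+i-2^k}\quad\text{for }2^{k-1}<i\le2^k,\ k\ge0.
\]
Since $w_i\le2i$, we have $y_i=O(i2^i)$ and $\F(t)=O(t^{-1}\log t)$. By (\ref{E_disc}), $h\asymp2^{-i}$ on $[y_i,y_{i+1}]$, and $H_T(y_i)\asymp w_i+\cdots+w_{m-1}$ for $i<m$. If $2^{k-1}<m-1\le2^k$, this sum is of order $w_{m-1}$ for $i>2^{k-1}$, and of order $2^k$ for $i\le2^{k-1}$. So $[y_1,y_m]$ splits into at most four intervals, on each of which $h$ or $H_T$ varies by a bounded factor. Hence $D_n(M_n)\le C\log\rho$.

\smallskip
d) Here $h\asymp\F$ on $[1,\infty)$, by (\ref{E_h}). For $\tau\ge2$, the function $h_T$ varies by a bounded factor on $(-\infty,1]$ and on $[\tau/2,\tau]$. By Karamata's theorem, $H_T\asymp\tau\F(\tau)$ on $[1,\tau/2]$. For $\tau<2$ we have $\rho\ge cn$ and use $D_n\le J$. In both cases $D_n(M_n)\le C\log\rho$, which is bounded in $L^2$.
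\end{proof}

\end{document}
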